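\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ccc}{\textup{ccc}}
\newcommand{\Abs}[2]{\Sigma^1_{#1}\textup{-Abs}(#2)}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\fs}{\Vdash^{*}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Coll}{Coll}

\title[Absoluteness for ccc forcing and the collapse of $\omega_1$]
{$\Sigma^1_3$-absoluteness for ccc forcing and the collapse of $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schrittesser showed that the axiom ``$\Sigma^1_3$-absoluteness holds for $\ccc$ forcing and $\omega_1$ is inaccessible to reals'' is equiconsistent with a lightface $\Sigma^1_2$-indescribable cardinal. We prove in ZFC that this axiom is \emph{equivalent} to $\Sigma^1_3$-absoluteness for $\Coll(\omega,\omega_1)$. With ``proper'' in place of ``$\ccc$'', it is equivalent to $\Sigma^1_3$-absoluteness for all set forcing. Both equivalences extend to every level of the projective hierarchy at which scales and uniformization are available. We also characterize two-step $\Sigma^1_3$-absoluteness for $\ccc$ forcing and show that it has the strength of a weakly compact cardinal, answering a question of Schrittesser.
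\end{abstract}

\maketitle

\section{Introduction}

Principles of generic absoluteness are usually compared by their consistency strength. In this paper we show that several of them, although they concern very different classes of forcing, are the same axiom.

\begin{dfn}
For a class $\Gamma$ of posets, or a single poset, $\Abs{n}{\Gamma}$ says that each $\Sigma^1_n$ statement with real parameters from $V$ has the same truth value in $V$ and in every extension of $V$ by a member of $\Gamma$. We write $\Omega$ for ``$\omega_1$ is inaccessible to reals'', that is, $\omega_1^{L[x]}<\omega_1$ for all reals $x$.
\end{dfn}

Neither $\Abs{3}{\ccc}$ nor $\Abs{3}{\text{proper}}$ has large cardinal strength, while $\Abs{3}{\text{set}}$ is equiconsistent with a reflecting cardinal \cite{FMW,BF,Fr}. Adding $\Omega$ raises the strength of $\Abs{3}{\text{proper}}$ to a reflecting cardinal \cite{Fr}. The main theorem of \cite{Sch} is that it raises the strength of $\Abs{3}{\ccc}$ to a \emph{lightface $\Sigma^1_2$-indescribable} cardinal, that is, an inaccessible $\kappa$ with $H_\kappa\prec_{\Sigma_2}H_{\kappa^+}$.

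These lower bounds describe $\omega_1$ as a cardinal of $L$. We determine what the axioms say about $V$. The last column of the table is proved in ZFC, in Theorems \ref{main} and \ref{proper}.
\begin{center}
\begin{tabular}{c|c|c}
axiom & known strength & equivalent to\\ \hline
$\Abs{3}{\ccc}\wedge\Omega$ & lightface $\Sigma^1_2$-indescribable & $\Abs{3}{\Coll(\omega,\omega_1)}$\\
$\Abs{3}{\text{proper}}\wedge\Omega$ & reflecting & $\Abs{3}{\text{set}}$
\end{tabular}
\end{center}
The lower bound of \cite{Sch} follows at once, in a stronger form (Corollary \ref{indesc}). In the first row, posets of size $\aleph_1$ with precaliber $\aleph_1$ suffice, whereas $\sigma$-linked posets do not. The first row also has an analogue for every other chain condition: for regular $\kappa>\omega_1$, $\Abs{3}{\kappa\text{-cc}}$ is equivalent to $\Abs{3}{\Coll(\omega,\kappa)}$ (Theorem \ref{kappa}).

Our argument uses scales instead of fine structure, and so it is not tied to the third projective level.

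\begin{dfn}
Let $k\geq2$. $\SU_k$ says that the boldface pointclass $\Sigma^1_k$ has the scale property and the uniformization property. $\Omega_k$ says that no injective $\omega_1$-sequence of reals is $\Sigma^1_k$ in the codes.
\end{dfn}

$\SU_2$ is a theorem of ZFC, and $\SU_{2n+2}$ follows from $\Delta^1_{2n}$-determinacy \cite[4E, 6C]{Mo}. Also, $\Omega_2$ is equivalent to $\Omega$. We prove both rows of the table for $\Sigma^1_{k+1}$ and $\Omega_k$ whenever $\SU_k$ holds. For instance, under projective determinacy, projective absoluteness for proper forcing implies projective absoluteness for all set forcing.

The question left open in \cite{Sch} is the strength of two-step $\Sigma^1_3$-absoluteness for $\ccc$ forcing together with $\Omega$. In Section \ref{twostep} we show that two-step absoluteness is equivalent to ``$\Omega$ holds in every $\ccc$ extension''. By theorems of Harrington--Shelah and Kunen, the answer is therefore a weakly compact cardinal.

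The idea of coding by specializing a tree is due to Harrington and Shelah \cite{HS}. It was adapted to $\Sigma^1_3$ statements in \cite{Sch}, and Neeman and Norwood \cite{NN} developed it to get lower bounds for $L(\mathbb R)$-absoluteness under proper forcing. The tree in \cite{HS,Sch} is constructible. In Section \ref{coding} we code along a tree built from an arbitrary subset of $\omega_1$, which has to be recovered together with the tree. Section \ref{scales} adapts Woodin's self-justifying systems and his condensation argument for term relations (see \cite{St}). The connection between $\Sigma^1_3$-absoluteness and universally Baire $\Delta^1_2$ sets comes from \cite{FMW}. For implications from absoluteness for a collapse to absoluteness for smaller posets, see \cite{Str}; our main implication goes the other way.

\section{Notation, Facts, Definitions}

Fix $k\geq 2$. All pointclasses are boldface, and formulas may contain real parameters. A relation on $H_{\omega_1}$ is called $\Sigma^1_k$ if it is $\Sigma^1_k$ in the codes, or equivalently $\Sigma_{k-1}$ over $H_{\omega_1}$ with parameters. Such relations are closed under bounded quantifiers, existential quantifiers over $H_{\omega_1}$, and countable unions and intersections. In generic extensions we interpret them by a fixed definition.

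Posets have a largest element $1$, and ``size $\aleph_1$'' means size at most $\aleph_1$. A set $K\subseteq P$ is \emph{centered} if each of its finite subsets has a lower bound in $P$. A poset has \emph{precaliber $\aleph_1$} if every $\omega_1$-sequence of conditions has an uncountable centered subsequence.

\begin{fct}
$\Omega_2$ is equivalent to $\Omega$.
\end{fct}
\begin{proof}
If $\omega_1^{L[x]}=\omega_1$, the canonical enumeration of the reals of $L[x]$ refutes $\Omega_2$. Assume $\Omega$, and let $(z_\xi)_{\xi<\omega_1}$ be $\Sigma^1_2$ in $x$. For infinite $\xi$, Shoenfield's theorem gives $z_\xi\in L[x][g]$ whenever $g\in V$ is $\Coll(\omega,\xi)$-generic over $L[x]$. There are two mutually generic such $g$, so $z_\xi\in L[x]$. But $L[x]$ has only countably many reals.
\end{proof}

For $z\in\omega^\omega$, let $\hat z\subseteq\omega$ be the set of codes of initial segments of $z$. Distinct reals give almost disjoint sets. For $r\subseteq\omega$ put
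\[
r(z)=\{n : r\cap\widehat{n^\frown z}\text{ is finite}\}.
\]

\begin{fct}[Almost disjoint coding \cite{JS}]\label{ad}
Let $z_\xi$, for $\xi<\omega_1$, be distinct reals, and let $y_\xi\subseteq\omega$. There is a poset adding a real $r$ with $r(z_\xi)=y_\xi$ for all $\xi$. Its conditions are pairs $(s,u)\in2^{<\omega}\times[\omega_1\times\omega]^{<\omega}$, and the conditions with a given $s$ form a centered set. Meeting $\aleph_1$ dense sets suffices to obtain $r$.
\end{fct}

The next results are needed only for consistency statements.

\begin{fct}\label{known}
\begin{enumerate}
\item $MA_{\aleph_1}\wedge\Omega$ implies that $\omega_1$ is weakly compact in $L$ \cite{HS}.
\item After the L\'evy collapse of a weakly compact cardinal to $\omega_1$, $\Abs{n}{\ccc}$ holds for all $n$ (Kunen; see \cite{HS,BB}).
\item After the L\'evy collapse of a Mahlo cardinal to $\omega_1$, $\Abs{n}{\sigma\text{-linked}}$ holds for all $n$ \cite{BB}.
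\end{enumerate}
\end{fct}

\begin{dfn}
A \emph{name} on a poset $P$ is a sequence $\tau=(\tau_m)_{m<\omega}$, where $\tau_m$ maps a dense open subset of $P$ to $\omega$ and $\tau_m(q)=\tau_m(p)$ whenever $q\leq p\in\dom\tau_m$. A centered set $K$ which meets every $\dom\tau_m$ determines a real $\tau^K$.

A property holds for \emph{almost all} $G\ni p$ if there are countably many dense subsets of $P$ such that it holds for every filter $G\ni p$ in $V$ meeting them. We write $p\fs\theta(\tau)$ if $\theta(\tau^G)$ holds for almost all $G\ni p$.

A set of reals $B$ is \emph{$P$-Baire} if for each name $\tau$, densely many $p$ satisfy $p\fs\tau\in B$ or $p\fs\tau\notin B$. It is \emph{$\omega_1$-universally Baire} if it is $\Coll(\omega,\omega_1)$-Baire, and \emph{universally Baire} if it is $P$-Baire for all $P$.
\end{dfn}

These are the notions of \cite{FMW}. We treat a tuple of names as one name. Note that if densely many $q\leq p$ are such that a property holds for almost all $G\ni q$, then it holds for almost all $G\ni p$. To see this, take a maximal antichain of such $q$ below $p$ and, for each $i$, glue together the $i$-th dense sets of its members.

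The following argument is standard; compare \cite{FMW,MS}.

\begin{lem}\label{clauses}
Assume $\SU_k$, and suppose that all $\Delta^1_k$ sets are $P$-Baire.
\begin{enumerate}
\item If $\theta$ defines a $\Delta^1_k$ set, then $p\fs\neg\theta(\tau)$ iff no $q\leq p$ has $q\fs\theta(\tau)$.
\item If $u\colon\omega^\omega\to\omega^\omega$ has $\Sigma^1_k$ graph, then ``$\sigma_m(p)=n$ iff $p\fs u(\tau)(m)=n$'' defines a name $\sigma$, and $\sigma^G=u(\tau^G)$ for almost all $G$.
\item If $\theta$ is $\Pi^1_{k-1}$ and $\exists y\,\theta$ defines a $\Delta^1_k$ set, then $p\fs\exists y\,\theta(\tau,y)$ iff $p\fs\theta(\tau,\sigma)$ for some name $\sigma$.
\item $\Abs{k+1}{P}$ holds.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from the gluing remark. In (2), each set $\{x:u(x)(m)=n\}$ is $\Delta^1_k$. If $p$ had no extension in $\dom\sigma_m$, then (1) would give $p\fs u(\tau)(m)\neq n$ for every $n$, which is impossible. So $\sigma$ is a name, and gluing gives the rest. For (3), uniformize $\theta$ by a $\Sigma^1_k$ function, extend it by a constant outside its $\Delta^1_k$ domain, and apply (2).

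Thus $\fs$ obeys the recursive clauses of the forcing relation, those for atomic formulas, conjunctions and $\forall n$ being clear. By induction, $\fs$ and $\Vdash$ agree on $\Sigma^1_j$ and $\Pi^1_j$ formulas for $j<k$. Suppose $\forall x\exists y\,\theta(x,y)$ is true, where $\theta$ is $\Pi^1_{k-1}$. By (3), each $\tau$ has a $\sigma$ with $1\fs\theta(\tau,\sigma)$, and hence $1\Vdash\theta(\tau,\sigma)$. So true $\Pi^1_{k+1}$ statements persist to $V^P$. True $\Sigma^1_{k+1}$ statements persist as well, since we may take a witness as a parameter.
\end{proof}

For countable $P$, let $X_P$ be the set of filters which contain, for each $p$, either $p$ or a condition incompatible with $p$. This is a $G_\delta$ subset of $2^P$, and the sets $N_p=\{G:p\in G\}$ form a base for it. Here ``almost all'' means ``comeager many'', and $X_{P\times P}$ may be identified with $X_P\times X_P$.

\begin{lem}\label{definable}
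Assume $\SU_k$ and that all $\Delta^1_k$ sets have the Baire property. Let $B$ be $\Delta^1_k$. Then $B$ is $P$-Baire for every countable $P$, and ``$p\fs\tau\in B$'' is a $\Delta^1_k$ relation of $(P,\tau,p)\in H_{\omega_1}$.
\end{lem}
\begin{proof}
The map $G\mapsto\tau^G$ is continuous on a dense $G_\delta$ subset of the Polish space $X_P$. This gives the first claim. For the second we may assume that $P\subseteq\omega$, so that names are reals. If $\theta$ is arithmetical, so is ``$p\fs\theta(\tau)$''. By Lemma \ref{clauses}(1),(3) and induction, the same goes for $\Sigma^1_j$ and $\Pi^1_j$ when $j<k$. One more use of (3) shows that ``$p\fs\tau\in B$'' and ``$p\fs\tau\notin B$'' are $\Sigma^1_k$. By (1) they are also $\Pi^1_k$.
\end{proof}

\section{Coding using a tree of structures}\label{coding}

For a structure $M=\langle L_\alpha,\in,a,w\rangle$ and a limit ordinal $\gamma<\alpha$, let $M|\gamma$ be the substructure with universe $L_\gamma$. Let $E(M)$ be the set of limit $\gamma<\alpha$ with $M|\gamma\prec M$.

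\begin{dfn}
An \emph{operator} is a function $W$ which assigns a set $W(\alpha,a)\subseteq L_\alpha$ to each countable limit ordinal $\alpha$ and each $a\subseteq L_\alpha$. Put $M(\alpha,a)=\langle L_\alpha,\in,a,W(\alpha,a)\rangle$. We say that $W$ \emph{condenses} if
\[
M(\alpha,a)|\gamma=M(\gamma,a\cap L_\gamma)\quad\text{for all }\gamma\in E(M(\alpha,a)).
\]
Given $A\subseteq L_{\omega_1}$, write $M_\alpha=M(\alpha,A\cap L_\alpha)$. Let $T^A$ be the set of countable limit ordinals, ordered by
\[
\gamma<_A\alpha\iff\gamma<\alpha\text{ and }M_\gamma\prec M_\alpha .
\]
We say that $W$ \emph{extends} if for every $A$, some club in $\omega_1$ is a chain in $T^A$.
\end{dfn}

$T^A$ is a tree, because an inclusion between two elementary substructures of $M_\alpha$ is elementary. For the rest of this section, $W$ is a condensing operator with $\Sigma^1_k$ graph. Then $E(M_\alpha)$ is exactly the set of predecessors of $\alpha$ in $T^A$. Note that the statement that a given $\Sigma^1_k$ formula defines a condensing operator is $\Pi^1_{k+1}$.

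\begin{lem}\label{collapse}
$\Abs{k+1}{\Coll(\omega,\omega_1)}$ implies that $W$ extends and that $\Omega_k$ holds.
\end{lem}
\begin{proof}
Let $\kappa=\omega_1^V$ and let $g$ be generic for the collapse. In $V[g]$, $W$ is a condensing operator which agrees with $W^V$ on old arguments. Given $A\in V$, the structure $M=M(\kappa,A)$ of $V[g]$ belongs to $V$ by homogeneity. In $V$ the set $E(M)$ is club, and by condensation it is a chain in $T^A$.

Suppose a $\Sigma^1_k$ formula defines an injective sequence $(z_\xi)_{\xi<\omega_1}$ of reals. This is a $\Pi^1_{k+1}$ statement, so it holds in $V[g]$. By homogeneity $z_\kappa\in V$. By absoluteness $z_\kappa$ occurs in the sequence as computed in $V$, contradicting injectivity in $V[g]$.
\end{proof}

Our aim is to show that $W$ extends using $\Omega_k$ and $\ccc$ forcing only.

\begin{lem}\label{special}
Suppose that no club is a chain in $T^A$. Let $Q$ be the poset of finite partial functions from $T^A$ to $\omega$ which are injective on chains. Then $Q$ has precaliber $\aleph_1$.
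\end{lem}
This $Q$ is the specializing poset of \cite{BMR}.
\begin{proof}
First, $T^A$ has no uncountable chain in any $\ccc$ extension. Suppose $b$ is one, and let $M=\bigcup_{\alpha\in b}M_\alpha$. The club $E(M)$ contains a club $C\in V$. If $\gamma\in C$ and $\gamma<\alpha\in b$, then $M|\gamma\prec M_\alpha$, so $M|\gamma=M_\gamma$ by condensation in $V$. Thus $C$ is a chain, contrary to assumption.

Second, every uncountable $X\subseteq T^A$ contains uncountably many pairwise incomparable nodes. Otherwise $X$, with the reversed order and a top added, is an uncountable $\ccc$ poset. Some condition then forces the generic filter to be uncountable, and this filter yields a chain.

Now let $q_\xi\in Q$ for $\xi<\omega_1$. After thinning out, the domains form a $\Delta$-system and the $q_\xi$ agree on the root. We may assume that the remaining part of $\dom q_\xi$ is $\{t^i_\xi:i<n\}$, and that $t^i_\xi<t^j_\eta$ as ordinals whenever $\xi<\eta$. Applying the last paragraph $n$ times, we may also assume that for each $i$ the nodes $t^i_\xi$ are pairwise incomparable. Then
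\[
h(\eta)=\{\xi<\eta: t^i_\xi<_A t^j_\eta\text{ for some }i,j\}
\]
has at most $n^2$ elements. By pressing down, $h$ is constant on an uncountable set $Y$, and its value lies below $\min Y$. So the union of finitely many $q_\eta$ with $\eta\in Y$ is a condition.
\end{proof}

We now describe how a real $r$ is decoded. Suppose $\vec e=(e_\xi)_{\xi<\alpha}$ is a sequence of surjections $e_\xi\colon\omega\to L_{\xi+1}$. Let $z_\xi$ be the real coding the relation $\{(m,n):e_\xi(m)\in e_\xi(n)\}$. These reals are distinct, as the relations have different ranks. For limit $\alpha$ define
\begin{equation}\label{decode}
\begin{split}
a&=\{e_\xi(n):\xi<\alpha,\ 2n\in r(z_\xi)\},\\
f(\xi)&=\text{the least $n$ with $2n+1\in r(z_\xi)$, or $0$ if there is none}\quad(\xi<\alpha),\\
w&=W(\alpha,a).
\end{split}
\end{equation}
Let $X_\alpha$ be the disjoint union of $\{(\xi,n,e_\xi(n)):\xi<\alpha,\ n<\omega\}$, $a$, $f$ and $w$. If $\alpha$ is not a limit, omit $a$, $f$ and $w$. Since $X_\alpha\subseteq L$, we have $X_\alpha\in L[X_\alpha]$.

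\begin{dfn}
An \emph{$r$-run} is a sequence $(e_\alpha)_{\alpha<\delta}$, with $\delta\leq\omega_1$, in which each $e_\alpha$ is the least surjection from $\omega$ onto $L_{\alpha+1}$ in the canonical well-order of $L[X_\alpha]$.

The real $r$ is \emph{sound} if for every $r$-run of countable limit length $\alpha$, and $a,f,w$ as in \eqref{decode}, $f$ is injective on $E(\langle L_\alpha,\in,a,w\rangle)$.
\end{dfn}

Being the least surjection is witnessed by a countable level of $L[X_\alpha]$. So ``$\vec e$ is a countable $r$-run'' is $\Sigma^1_k$, and \emph{soundness is $\Pi^1_k$}. There is at most one $r$-run of each length. Hence if there is an $r$-run of length $\omega_1$, its sequence $(z_\xi)_{\xi<\omega_1}$ is $\Sigma^1_k$, and $\Omega_k$ fails.

\begin{lem}\label{sound}
If there is a sound real, then $\Omega_k$ fails.
\end{lem}
\begin{proof}
Let $r$ be sound. It suffices to prolong any $r$-run of countable length $\alpha$. Since $W$ is total, $X_\alpha$ is defined, and we need only show that $\alpha$ is countable in $L[X_\alpha]$. Every smaller ordinal is countable there, so otherwise $\alpha=\omega_1^{L[X_\alpha]}$. In that case $L[X_\alpha]$ sees that $E(\langle L_\alpha,\in,a,w\rangle)$ is club in its $\omega_1$, and also that $f$ maps this set injectively into $\omega$. This is absurd.
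\end{proof}

\begin{lem}\label{addsound}
Suppose $W$ does not extend. Then there is a poset $P$ of size $\aleph_1$ with precaliber $\aleph_1$ such that every $P$-extension which agrees with $V$ on $\Sigma^1_k$ statements contains a sound real $r$ and an $r$-run of length $\omega_1$. Under $MA_{\aleph_1}$ there is a sound real in $V$.
\end{lem}
\begin{proof}
Choose $A$ such that no club is a chain in $T^A$. Forcing with the poset $Q$ of Lemma \ref{special} gives $F\colon\omega_1\to\omega$ which is injective on each $E(M_\alpha)$; put $F=0$ outside $T^A$.

In $V[F]$, define $(e_\alpha)_{\alpha<\omega_1}$ by the recursion for runs, but replace \eqref{decode} by
\begin{equation}\label{intended}
a=A\cap L_\alpha,\qquad f=F\res\alpha,\qquad w=W^V(\alpha,A\cap L_\alpha).
\end{equation}
No real $r$ is involved in this definition. By the argument of Lemma \ref{sound}, the recursion never breaks down. Now use Fact \ref{ad} to add $r$ such that for all $\xi<\omega_1$,
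\[
r(z_\xi)=\{2n:e_\xi(n)\in A\}\cup\{2F(\xi)+1\}.
\]
The conditions of the form $(q,(s,u))$ are dense in the two-step iteration. Let $P$ consist of them. It has size $\aleph_1$. It has precaliber $\aleph_1$, because we can thin out until $s$ is fixed and the $q$'s are centered.

Suppose the extension agrees with $V$ on $\Sigma^1_k$ statements. There the definition of $W$ still gives a single-valued, possibly partial, function containing $W^V$. By induction on $\alpha$, \eqref{decode} yields exactly \eqref{intended}. So the $r$-runs are the initial segments of $(e_\alpha)_{\alpha<\omega_1}$, and $r$ is sound by the choice of $F$.

Under $MA_{\aleph_1}$, both $F$ and $r$ can be found in $V$.
\end{proof}

\begin{cor}\label{extends}
Each of the following implies that $W$ extends.
\begin{enumerate}
\item $\Omega_k$, together with $\Sigma^1_{k+1}$-absoluteness for posets of size $\aleph_1$ with precaliber $\aleph_1$.
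\item $\Omega_k$, together with $MA_{\aleph_1}$.
\item $k=2$, and $\Omega$ holds in every $\ccc$ extension.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose $W$ does not extend, and apply Lemma \ref{addsound}. The existence of a sound real is a $\Sigma^1_{k+1}$ statement. So in cases (1) and (2) there is a sound real in $V$, contradicting Lemma \ref{sound}. In case (3), agreement on $\Sigma^1_2$ statements is automatic, and the run of length $\omega_1$ refutes $\Omega_2$ in $V^P$.
\end{proof}

\section{Condensing operators from scales}\label{scales}

In this section we assume $\SU_k$. We identify a binary relation on the reals with a set of reals by means of the join $x\oplus y$.

\begin{dfn}
A \emph{system} is a family $\B=\{B_j:j<\omega\}$ of $\Delta^1_k$ sets, closed under complements, together with maps $\varphi^B_i\colon\omega^\omega\to\mathrm{Ord}$ for $B\in\B$ and $i<\omega$, such that:
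\begin{enumerate}
\item[(a)] the relation $x\leq^B_iy\iff\varphi^B_i(x)\leq\varphi^B_i(y)$ belongs to $\B$;
\item[(b)] if $x_m\in B$, $x_m\to x$, and for each $i$ the sequence $(\varphi^B_i(x_m))_m$ is eventually constant, then $x\in B$.
\end{enumerate}
\end{dfn}

Every countable family of $\Delta^1_k$ sets is contained in a system. Indeed, given a $\Delta^1_k$ set $B$ with a $\Sigma^1_k$-scale $(\psi_i)$, let $\varphi_i^B=\psi_i+1$ on $B$ and $\varphi^B_i=0$ elsewhere. Then (b) holds and each $\leq^B_i$ is $\Delta^1_k$. Now close off in $\omega$ steps.

\begin{lem}\label{bp}
If $\Abs{k+1}{\Coll(\omega,\lambda)}$ holds for some $\lambda\geq\omega$, then every $\Delta^1_k$ set has the Baire property.
\end{lem}
\begin{proof}
Let $B$ belong to a system. Force with the finite support product of $\Coll(\omega,\lambda)$ and $\omega$ copies of $\omega^{<\omega}$, and let $x_n$, $n<\omega$, be the Cohen reals. This forcing is equivalent to $\Coll(\omega,\lambda)$. By absoluteness, in the extension the $\Sigma^1_k$ and $\Pi^1_k$ definitions of the sets in the system still agree, each $\leq^B_i$ is a prewellorder, and (b) holds. By homogeneity and symmetry, whether a condition forces a statement about $x_m$, $x_n$ and parameters from $V$, for $m\neq n$, depends only on the pair of its entries at $m$ and $n$.

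We claim that $D_i=\{t\in\omega^{<\omega}:(t,t)\Vdash x_0\leq^B_ix_1\}$ is dense. Given $s$, take $n$ and a condition forcing that $x_n$ extends $s$ and is $\leq^B_i$-minimal among the $x_m$ extending $s$. Its $n$-th entry $t$ extends $s$. Copying $t$ to an unused coordinate shows that $t\in D_i$.

Suppose $s\Vdash x_0\in B$, and let $x\in V$ extend $s$ and have an initial segment in every $D_i$. In the extension, choose distinct $n_m$, for $m\geq|s|$, with $x\res m\subseteq x_{n_m}$. These reals lie in $B$ and converge to $x$, and for each $i$ they are eventually $\leq^B_i$-equivalent. So $x\in B$ in the extension, and hence in $V$. Thus $B$ is comeager in the neighbourhood given by $s$. The same applies to the complement of $B$, and densely many $s$ decide ``$x_0\in B$''.
\end{proof}

For the rest of this section, assume also that all $\Delta^1_k$ sets have the Baire property, and fix a system $\B$. Given a name $\tau$ on $P$, let $(P^{(0)},\tau^{(0)})=(P,\tau)$. Let $P^{(l+1)}=P^{(l)}\times P^{(l)}$, and let $\tau^{(l+1)}$ name the join of the two copies of $\tau^{(l)}$. For countable $P$ put
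\[
D^B_i(P,\tau)=\{q\in P:(q,q)\fs\tau^{(1)}\in{\leq^B_i}\}.
\]

\begin{lem}\label{centered}
Let $\tau$ be a name on a countable poset $P$, and let $B\in\B$.
\begin{enumerate}
\item Each $D^B_i(P,\tau)$ is dense and open.
\item Suppose $p\fs\tau\in B$. If $K\ni p$ is centered and meets all the sets $D^B_i(P,\tau)$ and $\dom\tau_i$, then $\tau^K\in B$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\varphi_i(G)=\varphi^B_i(\tau^G)$, ignoring the meager set where $\tau^G$ is undefined. By symmetry and the Kuratowski--Ulam theorem, $q\in D^B_i(P,\tau)$ iff $\varphi_i$ is constant on a comeager subset of $N_q$.

(1) Given $p$, let $\eta$ be least such that $Z=\{G\in N_p:\varphi_i(G)<\eta\}$ is nonmeager. Suppose all level sets of $\varphi_i$ in $Z$ are meager. By minimality of $\eta$, the set $\{G\in Z:\varphi_i(G)\leq\varphi_i(H)\}$ is then meager for each $H\in Z$. All these sets and relations are $\Delta^1_k$. So by Kuratowski--Ulam, $\{(G,H)\in Z^2:\varphi_i(G)\leq\varphi_i(H)\}$ and its mirror image are meager. They cover $Z^2$, a contradiction. Hence some level set is comeager in some $N_q$ with $q\leq p$.

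(2) Choose $q_i\in K\cap D_i^B(P,\tau)$ and $q_i'\in K\cap\dom\tau_i$. Let $v_i$ be the value of $\varphi_i(G)$ for almost all $G\ni q_i$. As $K$ is centered, for each $m$ there is a filter $G_m$ containing $p$ and all $q_i,q_i'$ with $i\leq m$, such that $\tau^{G_m}\in B$ and $\varphi_i(G_m)=v_i$ for $i\leq m$. Then $\tau^{G_m}\to\tau^K$, and (b) applies.
\end{proof}

Say that $a\subseteq L_\alpha$ \emph{codes} $(P,\tau)$ if $P$ is a poset on a subset of $\alpha$, $\tau$ is a name on $P$, and
\[
a=\{(0,p,q):p\leq_Pq\}\cup\{(1,m,p,n):\tau_m(p)=n\}.
\]
That $a$ codes some pair is a first-order property of $\langle L_\alpha,\in,a\rangle$. If $a$ codes $(P,\tau)$, let
\[
W_\B(\alpha,a)=\{(l,j,p):p\in P^{(l)}\text{ and }p\fs\tau^{(l)}\in B_j\}.
\]
Otherwise let $W_\B(\alpha,a)=\emptyset$.

\begin{lem}\label{condenses}
$W_\B$ is a condensing operator with $\Sigma^1_k$ graph.
\end{lem}
\begin{proof}
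Definability follows from Lemma \ref{definable}. Let $\gamma\in E(M(\alpha,a))$. If $a$ codes nothing, neither does $a\cap L_\gamma$. So let $a$ code $(P,\tau)$. Then $a\cap L_\gamma$ codes the restriction $(\bar P,\bar\tau)$ to $\gamma$. For $B\in\B$ and $p\in\bar P$ we show that
\[
p\fs_P\tau\in B\iff p\fs_{\bar P}\bar\tau\in B.
\]
The same proof works for each $(P^{(l)},\tau^{(l)})$.

Each $D^B_i(P,\tau)$ is definable in $M(\alpha,a)$, so its intersection with $\bar P$ is dense in $\bar P$. A filter on $\bar P$ is centered in $P$. So Lemma \ref{centered}(2) gives the implication from left to right. If the left side fails, some $q\leq p$ has $q\fs_P\tau\notin B$. As the complement of $B$ is in $\B$, elementarity lets us take $q\in\bar P$. By the first implication $q\fs_{\bar P}\bar\tau\notin B$, so the right side fails.
\end{proof}

\begin{lem}\label{baire}
If $W_\B$ extends, then every $B\in\B$ is $P$-Baire for every poset $P$ which has size $\aleph_1$ or is $\ccc$.
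\end{lem}
\begin{proof}
We may assume that $P$ is uncountable. Fix a name $\tau$ and $p_0\in P$.

First let $P$ be a poset on $\omega_1$. Let $A\subseteq L_{\omega_1}$ code $(P,\tau)$, and let $C$ be a club chain in $T^A$. For $\gamma\in C$, $M_\gamma$ is elementary in the union of the chain. So $A\cap L_\gamma$ codes the restriction $(P_\gamma,\tau\res\gamma)$ of $(P,\tau)$ to $\gamma$, and the relations $\fs$ recorded in the $M_\gamma$ cohere. In particular, for $B'\in\B$ the set
\[
D_i^{B'}=\bigcup_{\gamma\in C}D^{B'}_i(P_\gamma,\tau\res\gamma)
\]
is dense in $P$, and $D^{B'}_i\cap\gamma=D^{B'}_i(P_\gamma,\tau\res\gamma)$ for $\gamma\in C$. Replacing $B$ by its complement if necessary, find $p\leq p_0$ such that $p\fs_{P_\gamma}\tau\res\gamma\in B$ for all $\gamma\in C$ with $p\in P_\gamma$.

Let $G\ni p$ be a filter meeting all $D^B_i$ and $\dom\tau_i$. For large $\gamma\in C$, the set $K=G\cap\gamma$ contains $p$ and meets them too. By elementarity, $K$ is centered in $P_\gamma$. Lemma \ref{centered} gives $\tau^G=(\tau\res\gamma)^K\in B$. Thus $p\fs_P\tau\in B$.

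Now let $P$ be $\ccc$, of any size. Take a continuous $\in$-chain $(Y_\gamma)_{\gamma<\omega_1}$ of countable elementary submodels of a large $H_\theta$, with $P,\tau,p_0,\B\in Y_0$. Let $Y$ be its union. The poset $P'=P\cap Y$ has cardinality $\aleph_1$, and it is $\ccc$ because it computes compatibility correctly. Identify it with a poset on $\omega_1$ and apply the construction above. We may assume that $P'_\gamma=P\cap Y_\gamma$ for $\gamma\in C$. By the $\ccc$, there is $\gamma\in C$ such that the countably many sets
\[
D^{B'}_i(P\cap Y_\gamma,\tau\res Y_\gamma),\qquad Y_\gamma\cap\dom\tau_i\qquad(B'\in\B,\ i<\omega)
\]
are all predense in $P'$. Each is definable from parameters in $Y$, and so belongs to $Y$. By elementarity they are predense in $P$. Hence almost every filter $G$ on $P$ meets them, and $G\cap Y_\gamma$ is centered in $P\cap Y_\gamma$. Choose $p\leq p_0$ in $P\cap Y_\gamma$ which decides membership in $B$ in the sense of $\fs_{P\cap Y_\gamma}$. By Lemma \ref{centered}, it makes the same decision in the sense of $\fs_P$.
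\end{proof}

\section{An equivalence}

\begin{thm}\label{main}
Let $k=2$, or more generally assume $\SU_k$. The following are equivalent.
\begin{enumerate}
\item $\Abs{k+1}{\ccc}$ and $\Omega_k$.
\item $\Sigma^1_{k+1}$-absoluteness for posets of size $\aleph_1$ with precaliber $\aleph_1$, and $\Omega_k$.
\item $\Abs{k+1}{\Coll(\omega,\omega_1)}$.
\item $\Sigma^1_{k+1}$-absoluteness for all posets of size $\aleph_1$.
\item Every $\Delta^1_k$ set is $\omega_1$-universally Baire.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2), and (4) implies (3). By Lemma \ref{clauses}, (5) implies (3). So it suffices to derive (1), (4) and (5) from either of (2) and (3).

Assume (2) or (3). All $\Delta^1_k$ sets have the Baire property, by Lemma \ref{bp} with $\lambda=\omega$ or $\lambda=\omega_1$. By Corollary \ref{extends}(1) or Lemma \ref{collapse}, every condensing $\Sigma^1_k$ operator extends, and $\Omega_k$ holds in both cases. By Lemmas \ref{condenses} and \ref{baire}, every $\Delta^1_k$ set is $P$-Baire whenever $P$ is $\ccc$ or has size $\aleph_1$. This gives (5), and Lemma \ref{clauses} gives (1) and (4).
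\end{proof}

\begin{thm}\label{proper}
Let $k=2$, or more generally assume $\SU_k$. The following are equivalent.
\begin{enumerate}
\item $\Abs{k+1}{\textup{proper}}$ and $\Omega_k$.
\item $\Abs{k+1}{\sigma\textup{-closed}*\ccc}$ and $\Omega_k$.
\item Every $\Delta^1_k$ set is universally Baire.
\item $\Abs{k+1}{\textup{set}}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas \ref{clauses} and \ref{collapse}, only the step from (2) to (3) needs proof. Fix a $\Delta^1_k$ set $B$, a poset $P$, a name $\tau$ and $p_0\in P$. Let $R$ be a $\sigma$-closed poset forcing $|P|\leq\aleph_1$. As $R$ does not change $H_{\omega_1}$, the model $V^R$ satisfies $\SU_k$, $\Omega_k$ and $\Abs{k+1}{\ccc}$. By the proof of Theorem \ref{main}, $B$ is $P$-Baire there.

Replacing $B$ by its complement if necessary, we find $p\leq p_0$, $h\in R$ and $R$-names $\dot D_i$ for dense subsets of $P$, such that $h$ forces that the $\dot D_i$ witness $p\fs\tau\in B$. In $V$, build maximal antichains $I_i\subseteq P$, each refining the previous one, and conditions $h^i_q\leq h$ for $q\in I_i$, such that
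\[
h^i_q\Vdash q\in\dot D_i,\qquad\text{and}\qquad h^{i+1}_{q'}\leq h^i_q\text{ whenever }q'\leq q.
\]
This is possible because for any $h'\leq h$, densely many $q\in P$ are forced into $\dot D_i$ by some extension of $h'$.

Let $G\ni p$ be a filter in $V$ meeting every $I_i$, say in $q_i$. The conditions $h^i_{q_i}$ descend. A lower bound forces that $G$ meets every $\dot D_i$, and therefore that $\tau^G\in B$. So $\tau^G\in B$. Thus $p\fs\tau\in B$ holds in $V$.
\end{proof}

We can now recover the lower bound of \cite{Sch}. Here $\omega_1$ and $\omega_2$ are those of $V$.

\begin{cor}\label{indesc}
Assume (2) of Theorem \ref{main} for $k=2$. Then $L_{\omega_1}[x]\prec_{\Sigma_2}L_{\omega_2}[x]$ for every real $x$. In particular, $\omega_1$ is lightface $\Sigma^1_2$-indescribable in $L[x]$.
\end{cor}
\begin{proof}
A $\Sigma_2$ statement about $L_{\omega_1}[x]$ is uniformly $\Sigma_2$ over $H_{\omega_1}$, and $\Coll(\omega,\omega_1)$ turns $\omega_2$ into $\omega_1$. So the first claim follows from Theorem \ref{main}(3). For the second, $\kappa=\omega_1$ is inaccessible in $L[x]$ by $\Omega$, and $(H_{\kappa^+})^{L[x]}\prec_{\Sigma_1}L_{\omega_2}[x]$. Hence $\Sigma_2$ statements with parameters in $L_\kappa[x]$ pass from $(H_{\kappa^+})^{L[x]}$ up to $L_{\omega_2}[x]$, and then down to $L_\kappa[x]$.
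\end{proof}

\begin{cor}
Assume projective determinacy. Then projective absoluteness for $\ccc$ forcing is equivalent to projective absoluteness for $\Coll(\omega,\omega_1)$, and both follow from $MA_{\aleph_1}$. Projective absoluteness for proper forcing is equivalent to projective absoluteness for all set forcing.
\end{cor}
\begin{proof}
$\SU_k$ holds for all even $k$. Projective sets have the Baire property and the perfect set property. So no uncountable set of reals has a projective well-order, and $\Omega_k$ holds. Now apply the two theorems. For the claim about $MA_{\aleph_1}$, use Corollary \ref{extends}(2) and Lemmas \ref{baire} and \ref{clauses}.
\end{proof}

For larger chain conditions, $\Omega$ need not be assumed.

\begin{thm}\label{kappa}
For regular $\kappa>\omega_1$, $\Abs{3}{\kappa\textup{-cc}}$ is equivalent to $\Abs{3}{\Coll(\omega,\kappa)}$.
\end{thm}
\begin{proof}
Assume $\Abs{3}{\Coll(\omega,\kappa)}$, and let a $\kappa$-cc poset $P$ force a $\Sigma^1_3$ statement $\phi$. Take $Y\prec H_\theta$ of size $\kappa$ with $\kappa+1\subseteq Y$, containing $P$ and the parameter of $\phi$. Let $\bar Y$ be its transitive collapse. The image $\bar P\cong P\cap Y$ of $P$ is $\kappa$-cc in $V$. If $G$ is $\bar P$-generic over $V$, then $\bar Y[G]$ satisfies $\phi$ and contains all countable ordinals of $V[G]$. By Shoenfield's theorem, $\phi$ holds in $V[G]$, and then in a $\Coll(\omega,\kappa)$-extension of $V$ containing $G$. So it holds in $V$.

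Conversely, assume $\Abs{3}{\kappa\text{-cc}}$. Since $\Coll(\omega,\omega_1)$ is $\kappa$-cc, $\Omega$ holds and $\Delta^1_2$ sets have the Baire property. Suppose $\forall x\exists y\,\theta(x,y)$ is true, with $\theta$ a $\Pi^1_1$ formula. Let $u$ be a $\Sigma^1_2$ function uniformizing $\theta$. Let $\B$ be a system containing the sets $\{x:u(x)(m)=n\}$, and let $W=W_\B$.

If $a$ codes $(P,\tau)$, we can read off from $W(\alpha,a)$ the sets $D_i^B(P,\tau)$ and the name $\sigma$ of Lemma \ref{clauses}(2). By Lemma \ref{centered}, the following $\Pi^1_2$ statement about these objects is true.
\begin{quote}
$(\ast)$ For all such $(\alpha,a)$, the sets $D^B_i(P,\tau)$ are dense, $\sigma$ is a name, and $\theta(\tau^K,\sigma^K)$ holds for every centered $K$ meeting all $D^B_i(P,\tau)$, $\dom\tau_i$ and $\dom\sigma_i$.
\end{quote}
Let $V_1$ be an extension by $\Coll(\omega,{<}\kappa)$, which is $\kappa$-cc. In $V_1$, $\kappa=\omega_1$, $(\ast)$ holds, and $W$ is still a condensing operator. Moreover $W$ extends in $V_1$. Otherwise, by Lemma \ref{addsound}, some $\ccc$ extension of $V_1$ has a sound real. This is a $\kappa$-cc extension of $V$, so $V$ has a sound real, contradicting $\Omega$.

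Work in $V_1$, and let $\tau$ be a name on a copy of $\Coll(\omega,\kappa)$ with domain $\kappa$. As in Lemma \ref{baire}, take the unions of the dense sets and of the names $\sigma$ along a club chain. By $(\ast)$ we get a name $\sigma$ with $1\fs\theta(\tau,\sigma)$. Write $\neg\theta$ as $\exists z\,\chi$ with $\chi$ arithmetical. If some $p$ forced $\neg\theta(\tau,\sigma)$, it would force $\chi(\tau,\sigma,\rho)$ for some name $\rho$. Then $p\fs\chi(\tau,\sigma,\rho)$, a contradiction. So $\forall x\exists y\,\theta$ holds in $V_1^{\Coll(\omega,\kappa)}$, which is a $\Coll(\omega,\kappa)$-extension of $V$.
\end{proof}

\begin{rem}
Theorem \ref{main} is sharp in the following respects, granting the consistency of the large cardinals mentioned.
\begin{enumerate}
\item $\Omega$ cannot be omitted from (1), since $\Abs{3}{\ccc}$ alone has no large cardinal strength.
\item ``Precaliber $\aleph_1$'' cannot be replaced by ``$\sigma$-linked''. L\'evy collapse the least Mahlo cardinal of $L$. Then $\Omega$ and $\Abs{3}{\sigma\text{-linked}}$ hold, by Fact \ref{known}(3). But the least Mahlo cardinal is not lightface $\Sigma^1_2$-indescribable \cite[Section 3]{Sch}. So the conditions of the theorem fail, by Corollary \ref{indesc}.
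\item $\SU_k$ cannot be omitted for any $k\geq3$. L\'evy collapse a weakly compact cardinal over $L$. Then $\Omega_k$ holds, as in every Solovay model, and $\Abs{k+1}{\ccc}$ holds by Fact \ref{known}(2). A further extension by $\Coll(\omega,\omega_1)$ has the form $L[x]$ for a real $x$, so the $\Pi^1_4$ statement $\Omega$ becomes false.
\end{enumerate}
\end{rem}

\section{Two-step absoluteness}\label{twostep}

Two-step $\Sigma^1_3$-absoluteness for $\ccc$ forcing, as defined in \cite{Sch}, says that $\Abs{3}{\ccc}$ holds in every $\ccc$ extension, the trivial one included.

\begin{lem}\label{destroy}
If $\Omega$ fails, then $\Abs{3}{\ccc}$ fails in some $\ccc$ extension.
\end{lem}
\begin{proof}
Let $x$ be a real and let $(z_\xi)_{\xi<\omega_1}\in L[x]$ be an injective sequence of reals. We add $\omega_1$ Cohen reals and code them at the same time. Conditions are pairs $(s,p)$, where $s\in2^{<\omega}$ and $p$ is a finite partial function from $\omega_1$ to $2$. Let $(t,q)\leq(s,p)$ if $t\supseteq s$, $q\supseteq p$, and $t(n)=0$ whenever $|s|\leq n<|t|$ and $n\in\hat z_\xi$ for some $\xi$ with $p(\xi)=1$. This poset is $\ccc$ by the $\Delta$-system lemma.

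It adds $r\subseteq\omega$ and $c\colon\omega_1\to2$ such that $c(\xi)=1$ iff $r\cap\hat z_\xi$ is finite. So $c\in L[x,r]$. For $\delta<\omega_1$, let $u_\delta(n)$ be the least $m\geq n$ with $c(\delta+m)=1$. We claim that no real of the extension eventually dominates every $u_\delta$.

Given a name $\dot y$, fix for each $n$ a maximal antichain deciding $\dot y(n)$. Choose $\delta$ above all ordinals mentioned in these antichains. Let $(s,p)$ be any condition, and let $n$ be any number so large that $\dom p$ misses $[\delta+n,\delta+\omega)$. Take $(s',p')$ in the $n$-th antichain compatible with $(s,p)$, and say it forces $\dot y(n)=l$. The two conditions have a common extension of the form $(t,p\cup p')$. Extend it by giving $\delta+n,\dots,\delta+n+l$ the value $0$. This forces $u_\delta(n)>\dot y(n)$, which proves the claim.

So the $\Sigma^1_3$ statement ``some real eventually dominates all reals of $L[x,r]$'' is false in the extension. Hechler forcing makes it true.
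\end{proof}

\begin{thm}
The following are equivalent, and are equiconsistent with the existence of a weakly compact cardinal.
\begin{enumerate}
\item Two-step $\Sigma^1_3$-absoluteness for $\ccc$ forcing.
\item $\Omega$ holds in every $\ccc$ extension.
\item $\Abs{3}{\Coll(\omega,\omega_1)}$ holds in every $\ccc$ extension.
\end{enumerate}
In particular, (1) implies $\Omega$.
\end{thm}
\begin{proof}
Lemma \ref{destroy}, applied in $\ccc$ extensions, shows that (1) implies (2). Theorem \ref{main} shows that (3) implies (1).

Assume (2) and work in any $\ccc$ extension, where (2) still holds. By $\Omega$, all $\Delta^1_2$ sets have the Baire property. By Corollary \ref{extends}(3), each $W_\B$ extends. Lemmas \ref{baire} and \ref{clauses} now give $\Abs{3}{\Coll(\omega,\omega_1)}$. This proves (3).

If (2) holds, force $MA_{\aleph_1}$ with a $\ccc$ poset. By Fact \ref{known}(1), $\omega_1$ is weakly compact in $L$. Conversely, $\Omega$ holds after the L\'evy collapse of a weakly compact cardinal. Since $\Omega$ is projective, Fact \ref{known}(2) shows that (2) holds there.
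\end{proof}

\section*{Open questions}

Under projective determinacy, Theorem \ref{main} applies to every even $k$. Does its conclusion then hold for odd $k$? The first case is whether $\Abs{4}{\ccc}$ implies $\Abs{4}{\Coll(\omega,\omega_1)}$ under projective determinacy. We also do not know whether Theorem \ref{kappa} holds for $\Sigma^1_{k+1}$ whenever $\SU_k$ does.

\begin{thebibliography}{BMR70}

\bibitem[BB04]{BB} J.~Bagaria and R.~Bosch, \emph{Proper forcing extensions and Solovay models}, Arch. Math. Logic \textbf{43} (2004), 739--750.

\bibitem[BF01]{BF} J.~Bagaria and S.~D. Friedman, \emph{Generic absoluteness}, Ann. Pure Appl. Logic \textbf{108} (2001), 3--13.

\bibitem[BMR70]{BMR} J.~Baumgartner, J.~Malitz and W.~Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. \textbf{67} (1970), 1748--1753.

\bibitem[FMW92]{FMW} Q.~Feng, M.~Magidor and H.~Woodin, \emph{Universally Baire sets of reals}, Set Theory of the Continuum, MSRI Publ. 26, Springer, 1992, 203--242.

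\bibitem[Fri04]{Fr} S.~D. Friedman, \emph{Generic $\Sigma^1_3$ absoluteness}, J. Symbolic Logic \textbf{69} (2004), 73--80.

\bibitem[HS85]{HS} L.~Harrington and S.~Shelah, \emph{Some exact equiconsistency results in set theory}, Notre Dame J. Formal Logic \textbf{26} (1985), 178--188.

\bibitem[JS70]{JS} R.~B. Jensen and R.~M. Solovay, \emph{Some applications of almost disjoint sets}, Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84--104.

\bibitem[Mos09]{Mo} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.

\bibitem[MS]{MS} S.~M\"uller and P.~Schlicht, \emph{Uniformization and internal absoluteness}, arXiv:2108.09688.

\bibitem[NN]{NN} I.~Neeman and Z.~Norwood, \emph{Coding along trees and generic absoluteness}, preprint.

\bibitem[Sch07]{Sch} D.~Schrittesser, \emph{Lightface $\Sigma^1_2$-indescribable cardinals}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1213--1222; arXiv:2209.08693.

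\bibitem[Ste08]{St} J.~R. Steel, \emph{Scales in $K(\mathbb R)$ at the end of a weak gap}, J. Symbolic Logic \textbf{73} (2008), 369--390.

\bibitem[Str]{Str} C.~Straffelini, \emph{Terminal absoluteness of collapse forcings}, arXiv:2512.16330.

\end{thebibliography}

\end{document}
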